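\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{cite}

\newcommand{\hwp}{\mathrm{HWP}}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short solution of the Hamilton-Waterloo Problem with even cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A solution to the Hamilton-Waterloo Problem $\hwp(v;2m,2n;\alpha,\beta)$ is a decomposition of $K_v$ into a 1-factor, $\alpha$ $C_{2m}$-factors and $\beta$ $C_{2n}$-factors. Burgess, Danziger and Traetta proved that the obvious necessary conditions are sufficient, apart from several infinite families of possible exceptions. We give a short proof of their theorem which also removes all of the exceptions. In the main case, $v\equiv 2\pmod 4$, the only result that we quote is the classical decomposition of complete equipartite graphs into Hamilton cycles.
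\end{abstract}

\section{Introduction}

A \emph{$k$-factor} of a graph is a spanning subgraph in which every vertex has degree $k$, and a \emph{$C_\ell$-factor} is a 2-factor whose components are all cycles of length $\ell$. We write $G=G_1\oplus\cdots\oplus G_r$, and say that $G$ \emph{decomposes} into the subgraphs $G_i$, if each edge of $G$ lies in exactly one of them. A decomposition into $C_\ell$-factors is a \emph{$C_\ell$-factorization}. The union of $t$ vertex-disjoint copies of $G$ is written $tG$. For even $v$, deleting a 1-factor from $K_v$ leaves a graph $K_v^*$ which, up to isomorphism, does not depend on the 1-factor chosen.

The \emph{blow-up} $G[w]$ arises from $G$ by replacing each vertex with a \emph{part} of $w$ independent vertices, and each edge with a copy of $K_{w,w}$. Thus $K_{tw}=tK_w\oplus K_t[w]$. We will use the following theorem of Laskar and Auerbach, whose case $w=1$ goes back to Walecki.

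\begin{theorem}[\cite{LA}]\label{hamilton}
Let $t\geq 2$ and $w\geq 1$. The graph $K_t[w]$ decomposes into Hamilton cycles if $(t-1)w$ is even, and into Hamilton cycles and a 1-factor otherwise.
\end{theorem}

The \emph{Hamilton-Waterloo Problem} $\hwp(v;2m,2n;\alpha,\beta)$, where $m,n\geq 2$, is to decompose $K_v^*$ into $\alpha$ $C_{2m}$-factors and $\beta$ $C_{2n}$-factors. When $\alpha$ and $\beta$ are positive, a solution can exist only if
\begin{equation}\label{necessary}
2m\mid v,\qquad 2n\mid v,\qquad \alpha+\beta=\frac{v-2}{2}.
\end{equation}
With just one cycle length, this is an instance of the uniform Oberwolfach Problem, which was settled in~\cite{ASSW,HS}. See~\cite{Survey} for a survey of both problems, and~\cite{GJKKO} for results on sufficiently large orders. The work of H\"aggkvist, of Bryant and Danziger, and of Bryant, Danziger and Dean on bipartite 2-factors gives the following.

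\begin{theorem}[\cite{BD,BDD,Haggkvist}]\label{known}
Let $n>m\geq 2$ and $\alpha,\beta\geq 0$ satisfy~\eqref{necessary}. Then $\hwp(v;2m,2n;\alpha,\beta)$ has a solution in each of these cases:
\begin{enumerate}
\item $v\equiv 2\pmod 4$, and $\alpha$ and $\beta$ are even;
\item $v\equiv 0\pmod 4$, and $\alpha,\beta\neq 1$;
\item $m\mid n$.
\end{enumerate}
\end{theorem}

The largest gap here is the case in which $\alpha$ and $\beta$ are both odd. Burgess, Danziger and Traetta filled most of it, and arrived at the next theorem.

\begin{theorem}[{\cite[Theorems 4.3 and 4.5]{BDT}}]\label{BDT}
Let $n>m\geq 2$ and $\alpha,\beta\geq 1$ satisfy~\eqref{necessary}. Then $\hwp(v;2m,2n;\alpha,\beta)$ has a solution, unless possibly $m\nmid n$ and one of these conditions is met:
\begin{enumerate}
\item $\beta=1$;
\item $\beta=3$, $v\equiv 2\pmod 4$ and $\gcd(m,n)=1$;
\item $\alpha=1$, and $mn$ is even, $mn\nmid v$ or $v=2mn$;
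\item $v=2\lcm(m,n)\equiv 2\pmod 4$, with $\alpha$ and $\beta$ odd.
\end{enumerate}
\end{theorem}

Their proof develops a construction that doubles the cycle lengths in a 2-factorization, and applies it to the factorizations of blown-up odd cycles found in~\cite{ASSW,BDT1,BDT2,GOP}. The pieces are then assembled using the solutions of the uniform Oberwolfach Problem and of its equipartite analogue~\cite{Liu}. Some of the exceptions have since been removed, by Burgess, Danziger, Pastine and Traetta~\cite{BDPT} when $\gcd(m,n)>1$ and $8\lcm(m,n)\mid v$, and by Santizo Huerta and Keranen~\cite{SK} when there is a single $C_6$-factor.

We prove that the conditions~\eqref{necessary} are always sufficient (Theorem~\ref{main}), without using any result on the Hamilton-Waterloo Problem for odd cycles. Write $v=2N$. By a lemma of H\"aggkvist, a copy of $C_N[2]$ yields two $C_{2m}$-factors or two $C_{2n}$-factors, as we please, so the difficulty is only one of parity. We overcome it by rearranging three copies of $C_N[2]$ into one $C_{2m}$-factor, four $C_{2n}$-factors and one further 2-factor. Together with the unused 1-factor, this last 2-factor forms a prism or a M\"obius ladder, which contains a fifth $C_{2n}$-factor. The construction does not require $m<n$, so we are free to interchange the two lengths.

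Section~\ref{tools} collects the elementary tools, Section~\ref{blown} carries out the rearrangement, and Section~\ref{results} applies it to complete graphs. For $v\equiv 2\pmod 4$ we quote only Theorem~\ref{hamilton}. For $v\equiv 0\pmod 4$ we also quote Theorem~\ref{known}, as is done in~\cite{BDT}, and settle the cases that it leaves open.

\section{Forming factors with even cycles}\label{tools}

For $t\geq 3$, we denote the vertices of $C_t[w]$ by $x_i$, where $x\in\Z_t$ and $i\in\Z_w$. The edge $x_i(x+1)_j$ lies in \emph{link} $x$ and has \emph{difference} $j-i$. The \emph{row} $(d_0,\ldots,d_{t-1})$ is the 2-factor consisting of the edges of difference $d_x$ in link $x$, for all $x$; the name refers to the row-sum matrices of~\cite{BDT1,BDPT}. If the row has \emph{sum} $\sigma=d_0+\cdots+d_{t-1}$, then following it once around $C_t$ leads from $0_i$ to $0_{i+\sigma}$. Hence
\begin{equation}\label{rowsum}
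\text{a row of sum $\sigma$ consists of $\gcd(\sigma,w)$ cycles of equal length.}
\end{equation}
We call a row \emph{long} if it has at most two cycles.

If $a_0,\ldots,a_{t-1}$ are units of $\Z_n$ and $b\in\Z_n$, then the rows
\begin{equation}\label{rows}
R_r=(a_0r+b,\ a_1r,\ \ldots,\ a_{t-1}r),\qquad r\in\Z_n,
\end{equation}
use each difference once in each link, and so they decompose $C_t[n]$.

We now give three ways of forming $C_{2n}$-factors. The first is the uniform case of H\"aggkvist's lemma, whose proof we include.

\begin{lemma}[\cite{Haggkvist}]\label{double}
If $N\geq 3$, $n\geq 2$ and $n\mid N$, then $C_N[2]$ decomposes into two $C_{2n}$-factors.
\end{lemma}

\begin{proof}
Cut $C_N$ into segments of $n$ edges. Label the vertices along a segment $0,1,\ldots,n$, where the ends coincide if $n=N$. The blow-up of the segment contains the $2n$-cycle
\[
(0_0,\ 1_0,\ldots,(n-1)_0,\ n_1,\ (n-1)_1,\ldots,1_1),
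\]
and its other edges form a second $2n$-cycle, which passes through $0_1$ and $n_0$. The first cycles of all the segments form one factor, and the second cycles form the other.
\end{proof}

The second is a standard observation.

\begin{lemma}\label{links}
Let $B$ be a graph that decomposes into $k$ 1-factors, let $n\geq 2$, and index each part of $B[n]$ by $\Z_n$. Suppose that $G\subseteq B[n]$ consists, over each edge of $B$, of two matchings $i\mapsto i+d$ and $i\mapsto i+d'$, where $d$ and $d'$ may depend on the edge and $d-d'$ is a unit. Then $G$ decomposes into $k$ $C_{2n}$-factors.
\end{lemma}

\begin{proof}
Since $d-d'$ generates $\Z_n$, the two matchings form a $2n$-cycle. The cycles over a 1-factor of $B$ form a $C_{2n}$-factor.
\end{proof}

The third spends some edges of the 1-factor that would normally be discarded, and discards another 1-factor instead. Trades of this kind occur in~\cite{BD}, and in~\cite{SK} a row is similarly combined with a matching inside the parts.

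\begin{lemma}\label{ladder}
Let $D$ be a long row of $C_t[w]$, where $w$ is even and $tw=2N$, and let $n\geq 2$ divide $N$. Let $K$ be a graph on the same vertices, edge-disjoint from $D$, in which each component is a copy of $K_k$ on a union of parts. If $k=2$, or if $K_k^*$ has a $C_{2n}$-factorization, then $D\oplus K$ decomposes into $k/2$ $C_{2n}$-factors and a 1-factor.
\end{lemma}

\begin{proof}
Write $D$ as two cycles $(p_1,\ldots,p_N)$ and $(q_1,\ldots,q_N)$, or as one cycle $(p_1,\ldots,p_N,q_1,\ldots,q_N)$, where each cycle starts in part $0$ and visits the parts in increasing order. Since $t\mid N$, the vertices $p_j$ and $q_j$ lie in the same part. Thus $I=\{p_jq_j : 1\leq j\leq N\}$ is a 1-factor of $K$, and $K-I$ decomposes into $k/2-1$ $C_{2n}$-factors.

Split $\{1,\ldots,N\}$ into intervals of $n$ integers. Each interval $[i,j]$ gives a $2n$-cycle $(p_i,\ldots,p_j,q_j,\ldots,q_i)$. These cycles form a $C_{2n}$-factor of the 3-regular graph $D\oplus I$, and what remains is a 1-factor.
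\end{proof}

Note that Theorem~\ref{hamilton} allows us to take $k=2n$ in this lemma. We will also need one arithmetical fact.

\begin{lemma}\label{units}
Let $n\geq 2$ and $u$ be integers, with $n$ odd or $u$ even. Then there is a $z$ such that $z$ and $z-u$ are both units of $\Z_n$.
\end{lemma}

\begin{proof}
Modulo each prime divisor of $n$, some residue differs from both $0$ and $u$. Apply the Chinese Remainder Theorem.
\end{proof}

\section{Decomposing blown-up cycles}\label{blown}

The next lemma is the rearrangement described in the introduction, and is the main step of the proof.

\begin{lemma}\label{key}
Let $n\geq 3$ be odd, let $t\geq 3$ and $N=tn$, and let $m<N$ be a divisor of $N$ with $t\mid 2m$. Then $C_t[2n]$ has a decomposition into each of the following:
\begin{enumerate}
\item $n$ copies of $C_N[2]$;
\item one $C_{2m}$-factor, four $C_{2n}$-factors, a long row and $n-3$ copies of $C_N[2]$.
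\end{enumerate}
\end{lemma}

\begin{proof}
In~\eqref{rows}, take $b=1$ and
\[
(a_0,\ldots,a_{t-1})=
\begin{cases}
(1,-1,\ldots,1,-1) & \text{if $t$ is even},\\
(1,1,-2,\ 1,-1,\ldots,1,-1) & \text{if $t$ is odd}.
\end{cases}
\]
Every $R_r$ has sum $1$, and so is a Hamilton cycle of $C_t[n]$. Let $G_r\cong C_N[2]$ be its preimage in $C_t[2n]$ under reduction of subscripts modulo $n$. The graphs $G_r$ give the first decomposition. In each link, $G_r$ has one even and one odd difference, both congruent modulo $n$ to the difference of $R_r$.

Let $c=N/m$. Then $c>1$, and $c\mid 2n$ because $2n/c=2m/t$. It follows that $u=c-1$ is nonzero modulo $n$. Choose $z$ as in Lemma~\ref{units}, so that $0$, $u$ and $z$ are distinct in $\Z_n$, and let $G=G_0\oplus G_u\oplus G_z$. Let $e\in\{1,n+1\}$ have the opposite parity to $c$, and consider the following rows of $C_t[2n]$:
\[
F=(c,0,\ldots,0),\qquad D=(e,n,\ldots,n).
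\]
By~\eqref{rowsum}, $F$ consists of $c$ cycles of length $2N/c=2m$. The sum of $D$ is $1$ modulo $n$, so $D$ is long. The table lists the differences of $G$ by link and parity, reduced modulo $n$. It shows that $F$ and $D$ are edge-disjoint subgraphs of $G$.
\[
\begin{array}{c|c|c|c|c}
\text{link} & \text{parity} & \text{in } G & \text{removed} & \text{in } G-F-D\\ \hline
0 & \text{that of } c & 1,\ u+1,\ z+1 & u+1 \text{ by } F & 1,\ z+1\\
0 & \text{that of } e & 1,\ u+1,\ z+1 & 1 \text{ by } D & u+1,\ z+1\\
x\neq 0 & \text{even} & 0,\ a_xu,\ a_xz & 0 \text{ by } F & a_xu,\ a_xz\\
x\neq 0 & \text{odd} & 0,\ a_xu,\ a_xz & 0 \text{ by } D & a_xu,\ a_xz
\end{array}
\]
In every line, the two remaining residues differ by a unit.

Now split each part into two halves according to the parity of the subscripts, and index each half by the subscripts modulo $n$. This identifies $C_t[2n]$ with $B[n]$, where $B=C_t[2]$. The edges over any one edge of $B$ have differences of a single parity, and so are described by one line of the table. By Lemma~\ref{double}, $B$ decomposes into two $2t$-cycles, and hence into four 1-factors. Lemma~\ref{links} therefore decomposes $G-F-D$ into four $C_{2n}$-factors. Together with $F$, $D$ and the other $n-3$ graphs $G_r$, these give the second decomposition.
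\end{proof}

For example, let $n=3$ and $t=m=5$, so that $G=C_5[6]$. The row $F=(3,0,0,0,0)$ is a $C_{10}$-factor, and $D=(4,3,3,3,3)$ consists of two 15-cycles. There remain the pairs of differences $\{0,2\}$ and $\{1,5\}$ in link $0$, and $\{2,4\}$ and $\{1,5\}$ in every other link. They give four $C_6$-factors.

Lemma~\ref{key} is the only construction needed for Theorem~\ref{BDT}. The following one serves to remove the exceptions in which $mn$ is even.

\begin{lemma}\label{even}
Let $n,t\geq 2$ and $N=tn$, and let $m$ be a divisor of $N$ with $t\mid m$.
\begin{enumerate}
\item If $n$ is odd, then $C_{2t}[n]$ decomposes into one $C_{2m}$-factor and $n-1$ $C_{2n}$-factors.
\item If $n$ is even, then $C_{2t}[n]$ decomposes into one $C_{2m}$-factor, a long row and $n-2$ $C_{2n}$-factors. It also has a $C_{2n}$-factorization.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $C_{2t}[n]$ as in~\eqref{rows}, with $b=N/m$ and any units $a_0,\ldots,a_{2t-1}$. Since $n/b=m/t$ is an integer, $R_0$ consists of $b$ cycles of length $2m$. By Lemma~\ref{links} with $B=C_{2t}$, each graph $R_r\oplus R_{r+1}$ decomposes into two $C_{2n}$-factors. If $n$ is odd, we pair off $R_1,\ldots,R_{n-1}$ in this way.

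If $n$ is even, pairing off all the rows gives a $C_{2n}$-factorization. For the other decomposition, let $u$ be the even integer with $b+u\in\{1,2\}$, take $z$ from Lemma~\ref{units}, and use the units $(z,u-z,1,-1,\ldots,1,-1)$. Then $R_1$ has sum $b+u$, so it is long, and we pair off $R_2,\ldots,R_{n-1}$.
\end{proof}

\section{Main Results}\label{results}

No order is assumed between $m$ and $n$ in this section. We begin by reducing the problem to the smallest orders.

\begin{lemma}\label{reduce}
Let $m,n\geq 2$ divide $L$, let $L$ divide $N$, and let $\alpha+\beta=N-1$. If $\hwp(2L;2m,2n;\alpha_0,\beta_0)$ has a solution, and $\alpha-\alpha_0$ and $\beta-\beta_0$ are even and nonnegative, then $\hwp(2N;2m,2n;\alpha,\beta)$ has a solution.
\end{lemma}

\begin{proof}
We may assume that $s=N/L>1$. Write $K_{2N}=sK_{2L}\oplus (K_s[L])[2]$, and place the given solution on each $K_{2L}$. The degree of $K_s[L]$ is $N-L=(\alpha-\alpha_0)+(\beta-\beta_0)$, which is even. By Theorem~\ref{hamilton}, $(K_s[L])[2]$ thus decomposes into $(N-L)/2$ copies of $C_N[2]$. Use Lemma~\ref{double} to turn $(\alpha-\alpha_0)/2$ of them into $C_{2m}$-factors, and the rest into $C_{2n}$-factors.
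\end{proof}

\begin{theorem}\label{2mod4}
Let $N$ be odd, let $m,n\geq 3$ divide $N$, and let $\alpha,\beta\geq 0$ with $\alpha+\beta=N-1$. Then $\hwp(2N;2m,2n;\alpha,\beta)$ has a solution.
\end{theorem}

\begin{proof}
By Theorem~\ref{hamilton} applied to $K_N$, the graph $K_{2N}$ decomposes into $NK_2$ and copies of $C_N[2]$. If $\alpha$ and $\beta$ are even, Lemma~\ref{double} finishes the proof, as in~\cite{Haggkvist}. So let both be odd. By repeatedly subtracting $2$ from one or the other, we reach positive odd integers $\alpha_0$ and $\beta_0$ with sum $\lcm(m,n)-1$. By Lemma~\ref{reduce}, we may therefore assume that $N=\lcm(m,n)$.

Suppose first that $N\in\{m,n\}$, say $N=m$. Split one copy of $C_N[2]$ into the row $(1,\ldots,1)$, which is a $2m$-cycle, and the long row $(0,\ldots,0)$. By Lemma~\ref{ladder}, the long row and $NK_2$ give one $C_{2n}$-factor and a 1-factor. Lemma~\ref{double}, applied to the other copies, supplies the remaining factors.

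Otherwise, $m$ and $n$ are distinct proper divisors of the odd number $N$, so
\[
\alpha+\beta=N-1\geq 3\max(m,n)-1\geq m+n+6.
\]
As $\alpha$, $\beta$, $m$ and $n$ are odd, either $\alpha\geq m+4$ or $\beta\geq n+4$. By symmetry, assume that $\beta\geq n+4$. The integer $t=N/n=m/\gcd(m,n)$ is odd, is at least $3$, and divides $m$. By Theorem~\ref{hamilton} applied to $K_t$, the graph $K_{2N}$ decomposes into $tK_{2n}$ and $(t-1)/2$ copies of $C_t[2n]$.

Use the second decomposition of Lemma~\ref{key} on one copy, and the first on the others. By Lemma~\ref{ladder}, the long row and $tK_{2n}$ give $n$ $C_{2n}$-factors and a 1-factor. We have now decomposed $K_{2N}^*$ into one $C_{2m}$-factor, $n+4$ $C_{2n}$-factors and copies of $C_N[2]$. Since $\alpha-1$ and $\beta-(n+4)$ are even and nonnegative, Lemma~\ref{double} completes the solution.
\end{proof}

When $v\equiv 0\pmod 4$, Theorem~\ref{known} leaves only the following case.

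\begin{lemma}\label{0mod4}
Let $N$ be even, and let $m,n\geq 2$ be divisors of $N$, neither of which divides the other. Then $\hwp(2N;2m,2n;1,N-2)$ has a solution.
\end{lemma}

\begin{proof}
By Lemma~\ref{reduce}, we may assume that $N=\lcm(2,m,n)$. Let $t=N/n$, and note that $t\geq 2$, $t\mid 2m$ and $m<N$.

\textbf{Case 1:} $n$ is odd and $t>2$. Here $t$ is even, so $K_t$ decomposes into a 1-factor and $(t-2)/2\geq 1$ Hamilton cycles. Accordingly, $K_{2N}$ decomposes into $(t/2)K_{4n}$ and copies of $C_t[2n]$. Use the second decomposition of Lemma~\ref{key} on one copy and the first on the others, and split every $C_N[2]$ into $C_{2n}$-factors by Lemma~\ref{double}. Theorem~\ref{known}, with cycle lengths $2n$ and $4n$, gives a $C_{2n}$-factorization of $K_{4n}^*$. So Lemma~\ref{ladder} applies to the long row and $(t/2)K_{4n}$, and completes the solution.

\textbf{Case 2:} $n$ is even or $t=2$. If $n$ is even, then $t=m/\gcd(m,n)$. If $t=2$, then $m$ divides $2n$ but not $n$, so $m$ is even. In both cases $t\mid m$. By Theorem~\ref{hamilton} applied to $K_t[2]$, the graph $K_{2N}=tK_{2n}\oplus(K_t[2])[n]$ decomposes into $tK_{2n}$ and $t-1$ copies of $C_{2t}[n]$. Use Lemma~\ref{even} to obtain the $C_{2m}$-factor from one copy. If $n$ is odd, this is the only copy, and we finish by applying Theorem~\ref{hamilton} to each $K_{2n}$. If $n$ is even, the other copies have $C_{2n}$-factorizations, and we finish by applying Lemma~\ref{ladder} to the long row and $tK_{2n}$.
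\end{proof}

We can now state Theorem~\ref{BDT} with no exceptions.

\begin{theorem}\label{main}
Let $m,n\geq 2$ be distinct integers, and let $\alpha,\beta\geq 1$. Then $\hwp(v;2m,2n;\alpha,\beta)$ has a solution if and only if $2m\mid v$, $2n\mid v$ and $\alpha+\beta=(v-2)/2$.
\end{theorem}

\begin{proof}
Necessity follows by counting vertices and degrees. For $v\equiv 2\pmod 4$, sufficiency is Theorem~\ref{2mod4}. For $v\equiv 0\pmod 4$, Theorem~\ref{known} applies unless $1\in\{\alpha,\beta\}$ and neither of $m$ and $n$ divides the other. In that case we interchange $(m,\alpha)$ with $(n,\beta)$ if necessary, so that $\alpha=1$, and apply Lemma~\ref{0mod4}.
\end{proof}

\end{document}
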